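# A maximum-principle proof of the Gaussian and Gamma Malliavin–Stein bounds on product spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decreusefond and Halconruy bounded the distance from a functional of countably many independent random variables to the Gaussian and Gamma laws. Their proof rests on two separate regularity theorems for Stein's equation. We give one short, self-contained proof for both targets, in which those theorems are replaced by evaluating the equation at points of maximum. We recover the stated Gaussian constants and obtain explicit Gamma constants.

## 1. The theorem

Let $X=(X_a)_{a\in A}$ be a finite or countable independent family with values in arbitrary measurable spaces. Let $\mathbb E_a$ integrate out $X_a$. For square-integrable functions of $X$, put
$$
D_aH=H-\mathbb E_aH,\qquad \mathcal E(G,H)=\sum_a\mathbb E[D_aG\,D_aH],\qquad \mathbb D=\{H:\mathcal E(H,H)<\infty\}.
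$$
The number operator is $L=-D^*D$. Thus, for centered $F$, the variable $G=-L^{-1}F$ is the centered element of $\mathbb D$ satisfying
$$
\mathcal E(G,H)=\mathbb E[FH]\qquad\text{for all }H\in\mathbb D. \tag{1}
$$
The Appendix checks that $G$ exists and that $\mathbb D$ is the domain used in [1].

Fix a centered $F\in\mathbb D$. Let $F^a$ be $F$ with $X_a$ replaced by an independent copy $X_a'$. Set
$$
U_a=-D_aL^{-1}F,\qquad T=\sum_aU_a\,D_aF,
$$
$$
R=\sum_a\mathbb E\big[(D_aF)^2|U_a|\big],\qquad R^*=\sum_a\mathbb E\big[(F-F^a)^2|U_a|\big].
$$
The series for $T$ converges absolutely in $L^1$ by Cauchy–Schwarz. Since $D_aF=\mathbb E[F-F^a\mid X]$, Jensen's inequality gives $R\le R^*$.

We treat the targets as one family. For $\sigma>0$ and $\beta\ge0$, put
$$
\tau(x)=\sigma^2+\beta x .
$$
If $\beta=0$, let $Z\sim N(0,\sigma^2)$. If $\beta>0$, let $Z$ be a centered Gamma variable with shape $r=\sigma^2/\beta^2$ and rate $\lambda=1/\beta$. In both cases $\mathbb EZ=0$, and the support of $Z$ is $I=\{\tau\ge0\}$.

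Write $\|\cdot\|$ for the supremum norm on $\mathbb R$. Let $d_1(F,Z)$ be the supremum of $|\mathbb Eh(F)-\mathbb Eh(Z)|$ over 1-Lipschitz $h$. Let $d_2$ be the same supremum when $h'$ must also be 1-Lipschitz.

**Theorem.** *Let $F\in\mathbb D$ be centered. With $d=d_1$ if $\beta=0$ and $d=d_2$ if $\beta>0$,*
$$
d(F,Z)\le\frac1\sigma\,\mathbb E|\tau(F)-T|+\frac{1+\beta/\sigma+\beta/2}{\sigma^2+2\beta^2}\,R. \tag{2}
$$
*For $Z\sim N(0,1)$ we also have*
$$
d_1(F,Z)\le\sup_{\|\psi\|\le1,\ \|\psi'\|\le2}\mathbb E\Big[\psi(F)-\sum_a\psi(F^a)\,U_aD_aF\Big]+R^*. \tag{3}
$$

This contains all three forms of the main approximation theorem of [1], with no added hypothesis.

* For $\sigma=1$ and $\beta=0$, (2) reads $d_1\le\mathbb E|1-T|+R$. Theorem 5.9 of [1] is this bound with $R^*$ in place of $R$.
* Theorem 5.10 of [1] is (3) with the supremum over all 2-Lipschitz $\psi$.
* For $\beta>0$, (2) reads
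$$
d_2(F,Z)\le\frac{\lambda}{\sqrt r}\,\mathbb E\Big|\frac F\lambda+\frac r{\lambda^2}-T\Big|+\frac{\lambda^2(1+r^{-1/2})+\lambda/2}{r+2}\,R .
$$
Theorem 5.12 of [1] is this bound with $R^*$ and an unspecified constant.

## 2. Earlier proofs and what is new

The proof in [1] follows the scheme of Nourdin and Peccati [2] and of Peccati, Solé, Taqqu and Utzet [3]. One solves Stein's equation
$$
\tau f'-xf=h-\mathbb Eh(Z), \tag{4}
$$
integrates by parts, and applies Taylor's formula. Normal approximation on product spaces was developed further by Privault and Serafin [4], Döbler [5], and Decreusefond and Vuong [6]. In particular, [5] analyses $L^{-1}$ through infinite Hoeffding decompositions and gives a new chain rule.

The integration by parts and the Taylor expansion take a few lines. The real work is to bound $f'$ and $f''$ on the whole line, since $F$ need not take its values in $I$. This work is imported from two separate theorems.

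* **Gaussian target.** One has $\|f'\|\le\sqrt{2/\pi}\,\|h'\|$ and $\|f''\|\le2\|h'\|$; see Stein [7] and [8, Lemma 2.4]. The standard proof uses kernel formulas for the derivatives and inequalities for Mills' ratio.
* **Gamma target.** Döbler and Peccati [9, Theorem 2.1] analyse the solution on the two half-lines. In the normalization (4), they prove
$$
\|f'\|\le2\lambda\max(1,\tfrac1r)\|h'\|,\qquad
\|f''\|\le4\lambda^2\max(1,\tfrac1r)\|h'\|+2\lambda\|h''\|. \tag{5}
$$

On the support of the Gamma law, other estimates are due to Gaunt, Pickett and Reinert [10]. Bailly, Rapin, Swan and von Sachs [11] obtain pointwise sharp ones, including $|f|\le\|h'\|$ and $|\tau f''|\le2\|h'\|$. They note that their kernels are tied to the positive half-line.

**What is new** is the proof of Lemma 2 below, which replaces both imported theorems. Its core is the identity (9), applied to three affine functions. It uses no distribution functions, Mills ratios, semigroups or gluing of solutions, and no integral is evaluated to obtain a constant. For the Gamma law, it gives smaller constants than (5) for every $r$ and $\lambda$. For the Gaussian $\|f'\|$, it gives the constant $1$ used in [1], rather than the sharp $\sqrt{2/\pi}$.

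The other ingredients are known ideas, and we prove what we use. Maximum principles for auxiliary functions are classical [12]. Repeated differentiation of Stein's equation is used in [10, 13]. Section 3.3 is Stein's leave-one-out argument, and I claim no priority for it or for replacing $R^*$ by $R$; compare [5].

## 3. Proof

Until the last paragraph of this section, assume that $h'\in C_c^\infty(\mathbb R)$ and $\|h'\|\le1$. Put $g=h-\mathbb Eh(Z)$. Then $g$ and all its derivatives are bounded.

### 3.1. A smooth solution

We need only qualitative information here. A change of variables in the usual solution makes it valid on the whole line.

**Lemma 1.** *Equation (4) has a smooth solution on $\mathbb R$ such that $f,f',f''\to0$ as $|x|\to\infty$, and $xf'(x)\to0$ as $|x|\to\infty$ within $I$.*

*Proof.* Let $k(t)=e^{-\sigma^2t^2/2}$ if $\beta=0$, and $k(t)=(1+\beta t)^{r-1}e^{-r\beta t}\mathbf 1_{\{1+\beta t>0\}}$ otherwise. Define
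$$
Q(x,t)=g\big(x+t\tau(x)\big)e^{-tx}k(t),\qquad f(x)=\int_{-\infty}^0Q(x,t)\,dt .
$$
Differentiation under the integral shows that $f$ is smooth. Where $1+\beta t>0$, we have $((1+\beta t)k)'=-\sigma^2tk$, and hence
$$
\tau\,\partial_xQ-xQ=\partial_t\big[(1+\beta t)Q\big].
$$
The bracket equals $g(x)$ at $t=0$ and tends to $0$ at the left end of the support of $k$. Integrating in $t$ gives (4).

The density $p$ of $Z$ satisfies $p(x+t\tau(x))=p(x)e^{-tx}k(t)$ whenever $\tau(x)>0$. Since $\mathbb Eg(Z)=0$, it follows that $f(x)=-\int_0^\infty Q(x,t)\,dt$ for $x>0$.

Use this formula for $x>0$ and the definition for $x<0$, so that $tx\ge0$ in both cases. By dominated convergence,
$$
|f^{(j)}(x)|\le C_j\int(1+|t|)^je^{-|tx|}k(t)\,dt\longrightarrow0\qquad(|x|\to\infty).
$$
If $x\in I$ and $|x|$ is large, then $x+t\tau(x)$ lies outside the support of $g'$. So $|xf'(x)|\le\|g\|\int|tx|e^{-|tx|}k(t)\,dt$, which also tends to $0$. ∎

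### 3.2. The maximum principle

**Lemma 2.** *This solution satisfies*
$$
\|f\|\le1,\qquad\|f'\|\le\frac1\sigma,\qquad
\|f''\|\le\frac{2+2\beta/\sigma+\beta\|h''\|}{\sigma^2+2\beta^2}.
$$

*Proof.* Put $b=x-\beta$. Differentiating (4) once and twice gives
$$
\tau f''=bf'+f+h', \tag{6}
$$
$$
\tau f'''=(x-2\beta)f''+2f'+h''. \tag{7}
$$
All maxima below are attained, by Lemma 1.

*Step 1: the bound on $f$.* Let $|f|$ be maximal at $x$. Changing the signs of $h$ and $f$ if necessary, assume $f(x)\ge0$. Then $f'(x)=0$ and $f''(x)\le0$. If $x\in I$, (6) gives $f(x)\le-h'(x)\le1$. If $x\notin I$, then $x<0$ and $x<Z$ almost surely, so (4) gives
$$
|xf(x)|=|g(x)|\le\mathbb E(Z-x)=|x|.
$$
In both cases $\|f\|\le1$.

*Step 2: the key inequality.* For every affine function $\ell$,
$$
K:=(1+\ell')\tau+\ell(b-\ell)\ge0\ \text{ on }I
\quad\Longrightarrow\quad|f+\ell f'|\le1\ \text{ on }I. \tag{8}
$$
Indeed, let $w=f+\ell f'$. By (6), $\tau w'=Kf'+\ell(w+h')$. Multiplying by $f'$ gives
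$$
\boxed{\ \tau w'f'=K\,(f')^2+(w-f)(w+h').\ } \tag{9}
$$
Take a point where $|w|$ is maximal on $I$. The left side vanishes there, because $w'=0$ at an interior point and $\tau=0$ at an endpoint. If $|w|>1$ there, then $w-f$ and $w+h'$ are nonzero with the same sign, so the right side is positive. This contradiction proves (8).

*Step 3: the bound on $f'$.* For $\ell=b/2\pm\sigma$,
$$
K=\tfrac32\tau+\tfrac14b^2-\sigma^2=\tfrac12\tau+\tfrac14(x+\beta)^2 .
$$
So (8) applies to both signs. The two functions $w$ differ by $2\sigma f'$, whence $|f'|\le1/\sigma$ on $I$.

If $|f'|$ is maximal at a point $x\notin I$, then $f''(x)=0$, and (6) gives $|bf'|\le2$ there. Since $|b|>\beta+\sigma^2/\beta\ge2\sigma$ outside $I$, again $\|f'\|\le1/\sigma$.

*Step 4: the bound on $f''$.* For $\ell=b$ we have $K=2\tau$. By (8) and (6), $\tau|f''|\le2$ on $I$. This also holds outside $I$, where $\tau<0$.

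At a point $x$ where $|f''|$ is maximal, $f'''(x)=0$. So (7) gives $|2\beta-x|\,|f''(x)|\le2/\sigma+\|h''\|$. Therefore
$$
(\sigma^2+2\beta^2)\|f''\|=\big(\tau(x)+\beta(2\beta-x)\big)|f''(x)|
\le2+\beta\Big(\frac2\sigma+\|h''\|\Big).\qquad∎
$$

### 3.3. Proof of the Theorem

Since $\mathbb E_a$ is an orthogonal projection,
$$
\|D_af(F)\|_{L^2}\le\|f(F)-f(\mathbb E_aF)\|_{L^2}\le\|f'\|\,\|D_aF\|_{L^2}.
$$
Hence $f(F)\in\mathbb D$. Also $\mathbb E_aU_a=0$, so $U_a$ is orthogonal to every square-integrable function $V_a$ of $X_a'$ and $(X_j)_{j\ne a}$. For any such $V_a$, (1) therefore gives
$$
\mathbb E[Ff(F)]=\sum_a\mathbb E\big[U_a\,(f(F)-V_a)\big]. \tag{10}
$$

Take $V_a=f(\mathbb E_aF)$. By Taylor's formula at $F$,
$$
|f(F)-V_a-f'(F)D_aF|\le\tfrac12\|f''\|(D_aF)^2 .
$$
With (4) and (10), this yields
$$
|\mathbb Eh(F)-\mathbb Eh(Z)|=\big|\mathbb E[\tau(F)f'(F)-Ff(F)]\big|
\le\|f'\|\,\mathbb E|\tau(F)-T|+\tfrac12\|f''\|R .
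$$
Lemma 2 now gives the bound (2) for this $h$, with $\beta\|h''\|/2$ in place of $\beta/2$.

For (3), let $\sigma=1$ and $\beta=0$, and take $V_a=f(F^a)+f'(F^a)(\mathbb E_aF-F^a)$. By Taylor's formula at $F^a$ and $\|f''\|\le2$,
$$
|f(F)-V_a-f'(F^a)D_aF|\le(F-F^a)^2 .
$$
So (4) and (10) give
$$
\mathbb Eh(F)-\mathbb Eh(Z)\le\mathbb E\Big[f'(F)-\sum_af'(F^a)U_aD_aF\Big]+R^* .
$$
The function $\psi=f'$ is admissible in (3) by Lemma 2. The same argument applies to $-h$.

Finally, let $h$ be any test function for $d$. Let $\rho_n$ be standard mollifiers, and let $\chi\in C_c^\infty(\mathbb R;[0,1])$ equal $1$ near $0$. Define
$$
h_n(0)=h(0),\qquad h_n'=\chi(\cdot/n)\,(h'*\rho_n).
$$
Then $h_n'\in C_c^\infty$, $\|h_n'\|\le1$, and $h_n\to h$ pointwise. If $\beta>0$, also $\|h_n''\|\le1+\|\chi'\|/n$. Since $|h_n(x)|\le|h(0)|+|x|$, dominated convergence transfers both bounds to $h$. ∎

## 4. Quadratic forms

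The principal application in [1], Theorem 5.13, also has a short derivation. This section is not needed for the Theorem.

**Corollary.** *Let $X_1,\dots,X_n$ be independent and centered, with variance $1$ and $\mathbb EX_i^4\le m$. Let $M\ne0$ be a real symmetric matrix with zero diagonal. Put $F=X^{\mathsf T}MX$, $\nu=\|M\|_{\mathrm{HS}}^2$ and $\Delta=\|M^2-M\|_{\mathrm{HS}}$. If $Z$ is centered Gamma with shape $\nu/2$ and rate $1/2$, then*
$$
d_2(F,Z)\le15\,m\,\Delta/\sqrt\nu .
$$

In [1], where the fourth moments are treated as equal, $d_2^2$ is bounded by $c_\nu m^2$ times the sum of $\Delta^2$ and two further nonnegative terms.

*Proof.* Put $N=M^2-M$ and $S_a=(MX)_a$. Then $S_a$ is independent of $X_a$. Since $m\ge1$,
$$
\mathbb ES_a^2=N_{aa},\qquad\mathbb ES_a^4\le3mN_{aa}^2,\qquad\sum_aN_{aa}=\nu,\qquad\sum_aN_{aa}^2\le\Delta^2 .
$$
We have $D_aF=2X_aS_a$ and $\sum_aD_aF=2F$. Thus $G=F/2$ solves (1), and $U_a=X_aS_a$. By Cauchy–Schwarz,
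$$
R=4\sum_a\mathbb E|U_a|^3\le4\Big(\sum_a\mathbb EU_a^2\Big)^{1/2}\Big(\sum_a\mathbb EU_a^4\Big)^{1/2}\le4\sqrt{3\nu}\,m\Delta .
$$

Here $\sigma^2=2\nu$ and $\beta=2$. With $W_a=(X_a^2-1)S_a^2$,
$$
\tfrac12\big(T-\tau(F)\big)=\sum_aW_a+\big(X^{\mathsf T}NX-\nu\big).
$$
The last term has second moment $\sum_aN_{aa}^2\operatorname{Var}(X_a^2)+2\sum_{i\ne j}N_{ij}^2\le2m\Delta^2$.

To bound the first term, expand
$$
S_a^2=N_{aa}+\sum_iM_{ai}^2(X_i^2-1)+2\sum_{i<j}M_{ai}M_{aj}X_iX_j .
$$
This writes $W_a=\sum_JW_{a,J}$, summed over sets $J\ni a$ with $|J|\le3$. Each $W_{a,J}$ is a product of centered functions of the individual variables $X_j$, $j\in J$. Terms with different $J$ are therefore orthogonal, and
$$
\mathbb E\Big(\sum_aW_a\Big)^2=\sum_J\mathbb E\Big(\sum_{a\in J}W_{a,J}\Big)^2\le3\sum_a\mathbb EW_a^2\le9m^2\Delta^2 .
$$
Hence $\mathbb E|T-\tau(F)|\le2(3+\sqrt2)m\Delta\le9m\Delta$.

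The coefficients in (2) are $1/\sqrt{2\nu}$ and $\nu^{-1}(\sigma^2+\sigma)/(\sigma^2+8)\le9/(8\nu)$. The claim follows because $9/\sqrt2+9\sqrt3/2<15$. ∎

## Appendix. The domain and the existence of $L^{-1}$

These standard facts are needed only to make sense of the statement.

Number the coordinates $1,2,\dots$, and let $\Pi_n$ be conditional expectation given the first $n$ of them. By Fubini's theorem, $\Pi_n$ commutes with each $D_a$, and $\Pi_n-\Pi_{n-1}=\Pi_nD_n$.

Each $D_a$ is bounded on $L^2$, so $\mathbb D$ is complete for the norm $(\mathbb EH^2+\mathcal E(H,H))^{1/2}$. For $H\in\mathbb D$, we have $\Pi_nH\to H$ in $L^2$, and dominated convergence gives
$$
\sum_a\|D_a(H-\Pi_nH)\|_{L^2}^2=\sum_a\|(1-\Pi_n)D_aH\|_{L^2}^2\longrightarrow0 .
$$
Thus $\mathbb D$ is the closure of the cylindrical functionals, which is its definition in [1].

Orthogonality of martingale increments gives the Efron–Stein inequality
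$$
\operatorname{Var}H=\sum_n\|\Pi_nD_nH\|_{L^2}^2\le\mathcal E(H,H).
$$
So the centered elements of $\mathbb D$ form a Hilbert space under $\mathcal E$, on which $H\mapsto\mathbb E[FH]$ is continuous. The Riesz theorem gives a unique centered $G$ satisfying (1) for centered $H$. Both sides of (1) vanish for constant $H$, so (1) holds on all of $\mathbb D$.
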